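# Symplectic leaves without complemented stabilizers: a sharp classification for operator ideals and W\*-preduals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beltiţă and Ratiu proved that the self-adjoint parts of preduals of W\*-algebras, and of reflexive operator ideals, decompose into symplectic leaves. Their method requires complemented stabilizers. We prove a more general existence theorem for leaves, and we determine exactly when self-adjointness can be dropped. All coadjoint orbits in a separable Banach ideal are symplectic leaves if and only if the ideal contains the Hilbert–Schmidt class. All coadjoint orbits in the predual of a W\*-algebra are symplectic leaves if and only if the algebra is subhomogeneous. In particular, the quotient of a Banach–Lie group by a Lie subgroup need not be a manifold in the natural sense. We also construct a reflexive Lie–Poisson space with a point that lies on no integral manifold at all.

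## 1. Introduction

### 1.1 Definitions

A *Banach Lie–Poisson space* is a Banach space $\mathfrak b$ whose dual $\mathfrak g$ is a Banach–Lie algebra such that the coadjoint action
$$\langle x\cdot\varphi,y\rangle=-\langle\varphi,[x,y]\rangle$$
preserves $\mathfrak b$ [OR]. Its *characteristic distribution* is $\varphi\mapsto\mathfrak g\cdot\varphi$. We regard complex spaces as real ones, using the real part of the pairing. Throughout, $G$ is a connected Banach–Lie group with Lie algebra $\mathfrak g$.

A *Lie subgroup* is a closed subgroup $H\subset G$ together with a closed subalgebra $\mathfrak h$ such that $\exp x\in H\iff x\in\mathfrak h$ for small $x$. We do **not** assume that $\mathfrak h$ is complemented. Every stabilizer $G_\varphi$ is a Lie subgroup, with Lie algebra $\mathfrak g_\varphi=\{x:x\cdot\varphi=0\}$, because $(e^X-1)/X$ is invertible for small operators $X$.

We call $G/H$ a *$C^k$ quotient manifold* if it has a $C^k$ Banach manifold structure such that the $G$-action and $\pi:G\to G/H$ are $C^k$, and $d\pi(1)$ is surjective with kernel $\mathfrak h$.

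An *integral manifold* is a connected Banach manifold $L$ with an injective $C^2$ map $\iota:L\to\mathfrak b$ such that every $d\iota(p)$ is injective with range $\mathfrak g\cdot\iota(p)$. Each linear Hamiltonian vector field $\varphi\mapsto x\cdot\varphi$ then induces a vector field $X_x$ on $L$. We call $L$ *regular* if every $X_x$ is $C^1$. This is automatic in finite dimensions. It also holds whenever $G$ acts smoothly on $L$, so it holds for all the leaves constructed in [OR] and [BR].

We say that an orbit $G\cdot\varphi$ *is a symplectic leaf* if:

- $G/G_\varphi$ is a smooth quotient manifold;
- its inclusion in $\mathfrak b$ is smooth and makes it an integral manifold;
- $\omega_\psi(x\cdot\psi,y\cdot\psi)=\langle\psi,[x,y]\rangle$ is a smooth weak symplectic form on it.

Such a leaf is regular. By Proposition 6, it contains every regular integral manifold that meets it.

### 1.2 Previous results

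Odzijewicz and Ratiu [OR, Theorems 7.3, 7.4] proved that $G\cdot\varphi$ is a symplectic leaf if $\mathfrak g_\varphi$ is complemented. The integrability theorems of Beltiţă and Ratiu [BR, Corollaries 2.10, 4.6] verify this hypothesis for the self-adjoint part of any W\*-predual and the skew-adjoint part of a reflexive ideal.

Beltiţă and Larotonda [BL] extended the manifold structure to unitary orbits of normal operators and to arithmetically mean closed ideals. They also determined when these orbits are embedded. The general integrability theorems for Banach Poisson manifolds in [P] and [PC, Theorem 2.24] again assume complemented kernels.

Without a complement, Glöckner and Neeb [GN1] proved that $G/H$ is a manifold when the Lie subgroup $H$ is normal. Their 2026 monograph lists the general case as open. It asks whether orbits of smooth Banach–Lie group actions carry natural manifold structures, and for which Lie subgroups $G/H$ is a manifold [GN2, Problems 9.5.10(2), 9.5.11(b)].

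### 1.3 New results

**Theorem 1.** *Let $H\subset G$ be a Lie subgroup. Suppose that $\mathfrak g$ has a continuous seminorm $|\cdot|$ such that*

1. *$\|[x,y]\|\le|x|\,|y|$ for all $x,y\in\mathfrak g$;*
2. *the closure of the image of $\mathfrak h$ is complemented in the Hausdorff completion of $(\mathfrak g,|\cdot|)$.*

*Then $G/H$ is a smooth quotient manifold. If $\mathfrak g=\mathfrak b^*$ as above and $H=G_\varphi$, then $G\cdot\varphi$ is a symplectic leaf.*

Taking $|\cdot|$ to be a multiple of the norm gives the criterion used in [OR, BR]. If $|\cdot|$ is Hilbertian, condition 2 holds for **every** $\mathfrak h$.

Let $\mathcal H$ be a separable infinite-dimensional complex Hilbert space. The separable Banach ideals on $\mathcal H$ are the ideals $\mathfrak b=\mathfrak S_\Phi^{(0)}$, where $\Phi$ is a symmetric norming function. Under the trace pairing, the dual of $\mathfrak b$ is $\mathfrak g=\mathfrak S_{\Phi^*}$ ([GK, Chapter III], [BR, Remark 4.2]). The group $G=GL(\mathcal H)\cap(1+\mathfrak g)$ acts on $\mathfrak b$ by similarity.

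**Theorem 2.** *There is a trace-class operator $T$ such that, for every separable Banach ideal $\mathfrak b$, the following are equivalent.*

- *(a) $\mathfrak S_2\subset\mathfrak b$.*
- *(b) Every coadjoint orbit in $\mathfrak b$ is a symplectic leaf.*
- *(c) $G/H$ is a smooth quotient manifold for every Lie subgroup $H\subset G$.*
- *(d) Some regular integral manifold passes through $T$.*
- *(e) $G/G_T$ is a $C^2$ quotient manifold.*

*If these conditions fail, the points lying on no regular integral manifold are dense in $\mathfrak b$. Moreover, $\mathfrak g_T$ is complemented in $\mathfrak g$ if and only if $\mathfrak b=\mathfrak S_2$.*

Thus the compact operators and the Schatten classes $\mathfrak S_q$ with $q\ge2$ decompose into symplectic leaves, whereas $\mathfrak S_q$ with $1\le q<2$ does not. The last assertion shows that the earlier criterion covers a whole ideal only when that ideal is $\mathfrak S_2$.

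A W\*-algebra is *subhomogeneous* if it is a finite direct sum of matrix algebras over abelian W\*-algebras.

**Theorem 3.** *Let $M$ be a W\*-algebra and $G$ its group of invertible elements. If $M$ is subhomogeneous, every coadjoint orbit in $M_*$ is a symplectic leaf. Otherwise, there is $\varphi\in M_*$ that lies on no regular integral manifold and for which $G/G_\varphi$ is not a $C^2$ quotient manifold.*

With "natural manifold structure" understood as a quotient manifold structure, this answers [GN2, Problem 9.5.10(2)] negatively, already for $GL(\mathcal H)$ acting by conjugation.

The negative parts of Theorems 2 and 3 concern regular integral manifolds. The next result needs no regularity assumption.

**Theorem 4.** *There is a separable reflexive Banach Lie–Poisson space, with nilpotent dual, containing a point through which no integral manifold passes.*

## 2. Calculus without complements

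We use Graves' theorem [Gr] in the following form. If $A:X\to E$ is a bounded linear surjection of Banach spaces, there are $\varepsilon,c>0$ with this property: whenever $F-A$ is $\varepsilon$-Lipschitz near $u$, every $e$ near $F(u)$ has an $F$-preimage $u'$ with
$$\|u'-u\|\le c\|e-F(u)\|.$$
This applies to any $C^1$ map at a point where its derivative is surjective.

**Lemma 5.** *Let $U$ be open in a Banach space $X$, and let $E,Y,Z$ be Banach spaces.*

*(a) Let $\Lambda:U\to L(Y,Z)$ be smooth, with each $\Lambda(u)$ bounded below. If $v:U\to Y$ is any map such that $w=\Lambda v$ is $C^k$, then $v$ is $C^k$.*

*(b) Let $\kappa:U\to E$ be smooth with surjective differentials. Then $\kappa$ is open, and a map $F:\kappa(U)\to Y$ is smooth whenever $F\circ\kappa$ is smooth.*

*Proof.* (a) The lower bound is locally uniform, so $v$ is locally bounded. The identity
$$\Lambda(u)\big(v(u')-v(u)\big)=w(u')-w(u)-\big(\Lambda(u')-\Lambda(u)\big)v(u')$$
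shows that $v$ is continuous.

If $k\ge1$, the right side is differentiable at $u'=u$, and its derivative takes values in the closed range of $\Lambda(u)$. Hence $v$ is differentiable, with
$$\Lambda(u)\circ dv(u)=dw(u)-d\Lambda(u)(\cdot)\,v(u).$$
By induction on $k$, the map $v$ is $C^{k-1}$, so the right side is $C^{k-1}$. Composition with $\Lambda(u)$ is bounded below on $L(X,Y)$. The induction hypothesis therefore also shows that $dv$ is $C^{k-1}$.

(b) Openness follows from Graves' theorem. Put $\tilde F=F\circ\kappa$. If $d\kappa(u)\xi=0$, Graves' theorem gives $u_t=u+o(t)$ with $\kappa(u_t)=\kappa(u+t\xi)$. Hence $d\tilde F(u)\xi=0$. Consequently $d\tilde F(u)=S(u)\circ d\kappa(u)$ for a unique $S(u)\in L(E,Y)$.

For $e$ near $\kappa(u)$, choose a preimage $u'$ as in Graves' theorem. Then
$$F(e)-F(\kappa(u))=S(u)\,d\kappa(u)(u'-u)+o(\|u'-u\|)=S(u)(e-\kappa(u))+o(\|e-\kappa(u)\|).$$
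So $F$ is differentiable and $dF\circ\kappa=S$.

The operator $S'\mapsto S'\circ d\kappa(u)$ is bounded below on $L(E,Y)$, so $S$ is smooth by (a). Thus $dF$ satisfies the same hypothesis as $F$, and we can iterate. ∎

## 3. Proof of Theorem 1

Write $\bar x$ for the class of $x$ in $E=\mathfrak g/\mathfrak h$, and $*$ for the local Baker–Campbell–Hausdorff product. No linear slice is available, so we construct a coordinate function on $G$ that is constant on cosets.

**Step 1: an invariant coordinate.** Let $j:\mathfrak g\to\hat{\mathfrak g}$ be the map into the completion. Let $\hat{\mathfrak h}$ be the closure of $j\mathfrak h$, and let $\mathfrak m$ be a closed complement of $\hat{\mathfrak h}$.

By condition 1, there is a bounded bilinear map $\beta:\hat{\mathfrak g}\times\hat{\mathfrak g}\to\mathfrak g$ with $\beta(jx,jy)=[x,y]$. The bracket $j\circ\beta$ makes $\hat{\mathfrak g}$ a Banach–Lie algebra. The map $j$ is a homomorphism, and $\hat{\mathfrak h}$ is a subalgebra.

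In Dynkin's series for $u*v-u-v$, replace the outermost bracket of every term by $\beta$. The usual majorant shows that the resulting series converges in $\mathfrak g$. It defines an analytic $\mathfrak g$-valued map $R$ near $0\in\hat{\mathfrak g}\times\hat{\mathfrak g}$, with $R(0)=0$ and $dR(0)=0$. For small $x,y\in\mathfrak g$,
$$x*y=x+y+R(jx,jy).$$

For small $x\in\mathfrak g$ and $\eta\in\hat{\mathfrak h}$, put
$$K(x,\eta)=\overline{x+R(jx,-\eta)}.$$
We claim that, for small $x\in\mathfrak g$ and $a\in\mathfrak h$, and for $\eta$ in a small ball of $\hat{\mathfrak h}$,
$$K(x*a,\ \eta*ja)=K(x,\eta).\tag{1}$$

If $\eta=je$ with $e\in\mathfrak h$ small in the norm of $\mathfrak g$, both sides equal $\overline{x*(-e)}$. If $e\in\mathfrak h$ is arbitrary with $je$ in the ball, evaluate both sides at $\eta=t\,je$. They are analytic in $t\in[0,1]$ and agree for small $t$, so they agree at $t=1$. Density of $j\mathfrak h$ in $\hat{\mathfrak h}$ now proves (1).

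By the inverse function theorem, for small $x$ there is a unique factorization $jx=\mu(x)*\eta(x)$ with small $\mu(x)\in\mathfrak m$ and $\eta(x)\in\hat{\mathfrak h}$. The factors depend smoothly on $x$. Uniqueness gives $\eta(x*a)=\eta(x)*ja$ for small $a\in\mathfrak h$.

Hence $\kappa(x)=K(x,\eta(x))$ is smooth near $0$ and satisfies
$$d\kappa(0)x=\bar x,\qquad \kappa(x*a)=\kappa(x)\quad\text{for small }x\in\mathfrak g,\ a\in\mathfrak h.\tag{2}$$

**Step 2: its fibres are the local cosets.** We show that, for small $x,z$,
$$\kappa(x*z)=\kappa(x)\iff\exp z\in H.$$
The implication from right to left follows from (2) and the definition of a Lie subgroup.

For the converse, note that for sufficiently small $x,z,a$,
$$\|\kappa(x*z)-\kappa(x)-\bar z\|\le\tfrac18\|z\|,\qquad\|z*(-a)\|\le2\|z-a\|.$$
If $\kappa(x*z)=\kappa(x)$, the first inequality gives $a\in\mathfrak h$ with $\|z-a\|\le\|z\|/4$. Then $z_1=z*(-a)$ satisfies
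$$\|z_1\|\le\tfrac12\|z\|,\qquad\exp z_1\in(\exp z)H,\qquad\kappa(x*z_1)=\kappa(x).$$
Iterating, we find that $1$ belongs to the closed set $(\exp z)H$. Thus $\exp z\in H$.

**Step 3: the atlas.** Using $\exp$, regard $\kappa$ as a map on an open neighbourhood $U$ of $1\in G$. Take $U$ so small that Step 2 applies and all differentials of $\kappa$ are surjective.

The maps $\kappa$ and $\pi|_U$ are continuous and open, and they have the same fibres. So $\kappa=\chi\circ\pi$ for a homeomorphism $\chi:\pi(U)\to\kappa(U)$. Use the $G$-translates of $\chi$ as charts on the Hausdorff space $G/H$.

A transition map has the form $F=\chi\circ g\circ\chi^{-1}$. If $F$ is defined at $\kappa(u_0)$, choose $h\in H$ with $gu_0h\in U$. Then $F(\kappa(u))=\kappa(guh)$ near $u_0$, so $F$ is smooth by Lemma 5(b).

For this atlas, $\pi$ is smooth with surjective differentials, and $\ker d\pi(1)=\mathfrak h$. The action $G\times G/H\to G/H$ is continuous, and its composition with $\mathrm{id}\times\pi$ is smooth. It is therefore smooth, again by Lemma 5(b).

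**Step 4: the symplectic form.** Let $H=G_\varphi$. The injection $\iota(gH)=g\cdot\varphi$ is smooth by Lemma 5(b). At the base point its differential is $\bar x\mapsto x\cdot\varphi$. By equivariance, $G/H$ is an integral manifold.

The form $\omega$ is well defined and weakly nondegenerate, because $\langle\psi,[x,\mathfrak g]\rangle=0$ exactly when $x\cdot\psi=0$.

In a chart, the surjections $\alpha(u):x\mapsto X_x(u)$ depend smoothly on $u$. Pullback of bounded bilinear forms by $\alpha(u)$ is bounded below, and it sends $\omega_u$ to the smooth family $\langle\iota(u),[\cdot,\cdot]\rangle$. Hence $\omega$ is smooth by Lemma 5(a).

Finally, $\pi^*\omega$ is minus the differential of the left-invariant one-form defined by $\varphi$. So $\pi^*d\omega=0$, and surjectivity of $d\pi$ gives $d\omega=0$. ∎

## 4. An obstruction

A *connection* for $(\mathfrak g,\mathfrak h)$ is a bounded real-bilinear map $Q:\mathfrak g\times\mathfrak g\to\mathfrak g/\mathfrak h$ such that
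$$Q(a,y)=\overline{[a,y]},\qquad Q(x,a)=0\qquad(a\in\mathfrak h,\ x,y\in\mathfrak g).\tag{3}$$
This is the bounded version of a connection extending the Bott representation, a standard notion for finite-dimensional Lie pairs (see [CSX]). A bounded projection $P$ onto $\mathfrak h$ gives the connection $Q(x,y)=\overline{[Px,y]}$.

**Proposition 6.**

*(a) If $G/H$ is a $C^2$ quotient manifold, then $(\mathfrak g,\mathfrak h)$ has a connection.*

*(b) If a regular integral manifold $L$ passes through $\varphi$, then $(\mathfrak g,\mathfrak g_\varphi)$ has a connection, and $\iota(L)\subset G\cdot\varphi$.*

*Proof.* (a) Let $\kappa$ be $\pi$ followed by a chart at the base point, normalized so that $d\kappa(1)x=\bar x$. Put
$$Q(x,y)=\partial_s\partial_t\,\kappa(\exp sx\,\exp ty)\big|_{s=t=0}.$$
This map is bounded and bilinear, and it vanishes for $y\in\mathfrak h$. For $a\in\mathfrak h$, we have $\exp(sa)\exp(ty)H=\exp(te^{s\operatorname{ad}a}y)H$. Differentiation gives $Q(a,y)=\overline{[a,y]}$.

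(b) Let $f:U\subset E\to\mathfrak b$ represent $\iota$ in a chart, with $f(0)=\varphi$. Then
$$df(u)X_x(u)=x\cdot f(u).\tag{4}$$
The linear map $\alpha(u):x\mapsto X_x(u)$ is bounded by the closed graph theorem, and $\alpha(0)$ identifies $E$ with $\mathfrak g/\mathfrak g_\varphi$.

For any sequences $u_k\ne v_k$ tending to $0$, the operators $(\alpha(u_k)-\alpha(v_k))/\|u_k-v_k\|$ are pointwise bounded, because each $X_x$ is $C^1$. By uniform boundedness, $\alpha$ is Lipschitz near $0$ in operator norm. Therefore
$$Q(x,y)=dX_x(0)\,\alpha(0)y$$
is bounded and bilinear. It vanishes for $y\in\mathfrak g_\varphi$.

If $a\in\mathfrak g_\varphi$, then $X_a(0)=0$, and differentiating (4) gives
$$df(0)Q(a,y)=a\cdot(y\cdot\varphi)=[a,y]\cdot\varphi.$$
Thus $Q$ is a connection.

For small $x$, let $\Theta(x)$ be the value at time $1$ of the solution of $\dot u=\alpha(u)x$, $u(0)=0$. By (4), $f(\Theta(x))=\exp(x)\cdot\varphi$. Gronwall's inequality shows that $\Theta-\alpha(0)$ is $O(r)$-Lipschitz on the ball of radius $r$. By Graves' theorem, the image of $\Theta$ contains a neighbourhood of $0$. The same argument applies at every $p\in L$, so the orbit of $\iota(p)$ is locally constant in $p$. Since $L$ is connected, it is constant. ∎

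## 5. A family of matrices

Fix $n\ge1$ and put $\delta=1/n$. The letters $A,B$ denote subsets of $[n]=\{1,\dots,n\}$. Let $\mathcal K_n$ be the complex Hilbert space with orthonormal basis
$$e_A,\quad e_{Aj}\ (j\in A),\qquad f_j\ (j\in[n]),\qquad e'_B,\quad e'_{Bj}\ (j\in B).$$
Put
$$u_{Aj}=e_A+\delta e_{Aj},\qquad u'_{Bj}=e'_B+\delta e'_{Bj}.$$
Let $\mathcal E_A=\operatorname{span}\{e_A,e_{Aj}:j\in A\}$, and define $\mathcal E'_B$ similarly.

Define $T_n$ to be block diagonal with respect to the subspaces $\mathcal E_A$, $\mathbb Cf_j$ and $\mathcal E'_B$, with
$$T_ne_A=-e_A,\quad T_nu_{Aj}=ju_{Aj},\qquad T_nf_j=jf_j,\qquad T_n^*e'_B=-2e'_B,\quad T_n^*u'_{Bj}=ju'_{Bj}.$$
Let $\mathfrak c_n\subset B(\mathcal K_n)$ be its commutant. Write $\xi\eta^*$ for the rank-one operator $\langle\cdot,\eta\rangle\xi$. Directly from the definition,
$$u_{Aj}f_j^*\in\mathfrak c_n\quad(j\in A),\qquad f_j(u'_{Bj})^*\in\mathfrak c_n\quad(j\in B).\tag{5}$$
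The three kinds of block have spectra $A\cup\{-1\}$, $\{j\}$ and $B\cup\{-2\}$. Matrices with disjoint spectra have no nonzero intertwiner. Hence every $z\in\mathfrak c_n$ satisfies
$$\langle ze'_B,e_A\rangle=0\quad(A\cap B=\emptyset),\qquad\langle zf_j,e_A\rangle=0\quad(j\notin A).\tag{6}$$

**Lemma 7.** *Give $B(\mathcal K_n)$ the norm defined by $\Phi^*$. Let $d\in[0,\infty)^n$ satisfy $\sum d_j^2=1$.*

*(a) Every connection $Q$ for $(B(\mathcal K_n),\mathfrak c_n)$ satisfies $\ 1\le\|Q\|\,\big(6\Phi^*(d)+2/n\big)$.*

*(b) Every real-linear projection $P$ onto $\mathfrak c_n$ satisfies $\ 1\le\|P\|\,\big(2\Phi(d)+1/n\big)$.*

The proof uses the classical device of averaging over diagonal sign matrices. Recall that the $\Phi^*$-norm dominates the operator norm and agrees with it on rank-one operators. Put $\varepsilon_j(A)=1$ if $j\in A$, and $\varepsilon_j(A)=-1$ otherwise.

*Proof.* (a) Let $C=\|Q\|$. For disjoint $A,B$, the functional $\zeta_{AB}(\bar z)=\operatorname{Re}\langle ze'_B,e_A\rangle$ is well defined on the quotient by (6). Set
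$$q_{AjB}=\zeta_{AB}\Big(Q\big(e_Af_j^*,\,f_j(e'_B)^*\big)\Big).$$
For $j\in A$ we have $[u_{Aj}f_j^*,\,f_j(e'_B)^*]=u_{Aj}(e'_B)^*$. Therefore (3) and (5) give
$$|q_{AjB}-1|\le\delta C\quad(j\in A),\qquad|q_{AjB}|\le\delta C\quad(j\in B).\tag{7}$$

Choose a random disjoint pair $(A,B)$ by putting each $j$ independently in $A$, in $B$, or in neither, each with probability $1/3$. Define
$$S_1=\mathbb E\sum_{j\in A}d_j^2q_{AjB},\qquad S_2=\mathbb E\sum_{j\in B}d_j^2q_{AjB},\qquad S_0=\mathbb E\sum_{j\notin A\cup B}d_j^2q_{AjB}.$$
By (7),
$$S_1-S_2\ge(1-2\delta C)/3.\tag{8}$$

We now show that both $S_1$ and $S_2$ are close to $S_0$. Fix $B$. Conditionally on $B$, the set $A$ is uniform among the $N=2^{n-|B|}$ subsets of $B^c$. For signs $\sigma_A,\tau_j\in\{\pm1\}$, put
$$x=N^{-1/2}\sum_{A\subset B^c}\sum_{j\notin B}\sigma_A\tau_j\,\varepsilon_j(A)\,d_j\,e_Af_j^*,$$
$$y=\sum_{j\notin B}\tau_jd_j\,f_j(e'_B)^*,\qquad\zeta=N^{-1/2}\sum_{A\subset B^c}\sigma_A\zeta_{AB}.$$
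The functions $\varepsilon_j$ with $j\notin B$ are orthonormal for the uniform measure on subsets of $B^c$. So the corresponding columns of $x$ are orthogonal, with lengths $d_j$, and $\|x\|\le\Phi^*(d)$. The operator $y$ has rank at most one and $\|y\|\le1$. The functional $\zeta$ is the real part of a matrix coefficient between unit vectors, so $\|\zeta\|\le1$.

Averaging $\zeta(Q(x,y))$ over independent signs gives
$$\Big|\frac1N\sum_{A\subset B^c}\sum_{j\notin B}\varepsilon_j(A)\,d_j^2\,q_{AjB}\Big|\le C\Phi^*(d).$$
Averaging over $B$, we obtain $|S_1-S_0|\le C\Phi^*(d)$.

Next fix $A$, put $N=2^{n-|A|}$, and use
$$x=\sum_{j\notin A}\tau_jd_j\,e_Af_j^*,\qquad\zeta=N^{-1/2}\sum_{B\subset A^c}\sigma_B\zeta_{AB},$$
$$y=N^{-1/2}\sum_{B\subset A^c}\sum_{j\notin A}\sigma_B\tau_j\,\varepsilon_j(B)\,d_j\,f_j(e'_B)^*.$$
Now $\|x\|\le1$, $\|\zeta\|\le1$ and $\|y\|\le\Phi^*(d)$. The same averaging gives $|S_2-S_0|\le C\Phi^*(d)$.

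Thus $|S_1-S_2|\le2C\Phi^*(d)$. Together with (8), this proves (a).

(b) Put $p_{Aj}=\operatorname{Re}\langle P(e_Af_j^*)f_j,e_A\rangle$. By (6), $p_{Aj}=0$ for $j\notin A$. By (5), $p_{Aj}\ge1-\delta\|P\|$ for $j\in A$. Let
$$x=2^{-n/2}\sum_{A,j}\sigma_A\tau_jd_j\,e_Af_j^*,\qquad w=2^{-n/2}\sum_{A,j}\sigma_A\tau_j\varepsilon_j(A)d_j\,f_je_A^*,$$
where the sums run over all $A\subset[n]$ and $j\in[n]$. Then $x$ has rank one and norm $1$, while $\|w\|_\Phi=\Phi(d)$. Averaging $\operatorname{Re}\operatorname{Tr}(P(x)w)$ over the signs gives
$$\|P\|\,\Phi(d)\ge2^{-n}\sum_{A,j}\varepsilon_j(A)\,d_j^2\,p_{Aj}\ge\tfrac12\big(1-\delta\|P\|\big).\qquad∎$$

To transfer these estimates to a pair $(\mathfrak g,\mathfrak h)$, we use contractions $\theta_n:B(\mathcal K_n)\to\mathfrak g$ and $E_n:\mathfrak g\to B(\mathcal K_n)$ such that $\theta_n$ is a Lie homomorphism and
$$E_n\theta_n=\mathrm{id},\qquad\theta_n(\mathfrak c_n)\subset\mathfrak h,\qquad E_n(\mathfrak h)\subset\mathfrak c_n.\tag{9}$$
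Then $E_n$ induces a contraction $\bar E_n$ between the quotients. A connection $Q$ for $(\mathfrak g,\mathfrak h)$ gives the connection $\bar E_nQ(\theta_n\cdot,\theta_n\cdot)$ for $(B(\mathcal K_n),\mathfrak c_n)$. A projection $P$ onto $\mathfrak h$ gives the projection $E_nP\theta_n$ onto $\mathfrak c_n$. Neither operation increases the norm.

## 6. Proofs of Theorems 2 and 3

Choose $c_n>0$ with $\sum c_n\|T_n\|_1<\infty$.

### Proof of Theorem 2

Identify $\mathcal H$ with $\bigoplus_n\mathcal K_n$ and put
$$T=\bigoplus_nc_nT_n.$$
This operator is trace class and does not depend on $\mathfrak b$.

Assume (a). The inclusion $\mathfrak S_2\subset\mathfrak b$ is continuous by the closed graph theorem. By duality, $\mathfrak g\subset\mathfrak S_2$ continuously. Moreover,
$$\|[x,y]\|_{\mathfrak g}\le\|[x,y]\|_1\le2\|x\|_2\|y\|_2.$$
Theorem 1 therefore applies to every Lie subgroup, with the Hilbertian norm $|x|=\sqrt2\|x\|_2$. This gives (b) and (c). Clearly (b) implies (d), and (c) implies (e).

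Assume (d) or (e). By Proposition 6, $(\mathfrak g,\mathfrak g_T)$ has a connection $Q$. Here $\mathfrak g_T$ is the commutant of $T$ in $\mathfrak g$. Since $\mathcal K_n$ reduces $T$, the block inclusion $\theta_n$ and the block compression $E_n$ satisfy (9).

Apply Lemma 7(a) to a fixed finitely supported sequence and let $n\to\infty$. This gives
$$\|d\|_2\le6\|Q\|\,\Phi^*(d)$$
for all finitely supported $d$. By duality, $\Phi(d)\le6\|Q\|\,\|d\|_2$, which is (a).

Suppose that (a) fails. Any finite-rank operator is supported on a finite-dimensional reducing subspace $\mathcal H_0$; call its restriction $F$. Identify $\mathcal H_0^\perp$ with $\bigoplus_n\mathcal K_n$. The preceding argument applies unchanged to $F\oplus\varepsilon T$ for every $\varepsilon>0$. This proves the density assertion.

Finally, suppose that $P$ is a bounded projection onto $\mathfrak g_T$. Then a connection exists, so $\mathfrak S_2\subset\mathfrak b$. Lemma 7(b) also gives $\|d\|_2\le2\|P\|\,\Phi(d)$, so $\mathfrak b\subset\mathfrak S_2$. Conversely, if $\mathfrak b=\mathfrak S_2$, every closed subspace of $\mathfrak g$ is complemented. ∎

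### Proof of Theorem 3

Suppose first that $M$ is subhomogeneous. It suffices to show that stabilizers are complemented in each summand $L^\infty(\Omega;M_k)$.

A normal functional on this summand has a density $D\in L^1(\Omega;M_k)$. Its stabilizer consists of the functions commuting with $D$ almost everywhere. The Hilbert–Schmidt orthogonal projection onto $\ker\operatorname{ad}D(\omega)$ is
$$\lim_{r\to\infty}\big(1+r(\operatorname{ad}D(\omega))^*\operatorname{ad}D(\omega)\big)^{-1}.$$
It is measurable in $\omega$, and it has norm at most $\sqrt k$ for the operator norm on $M_k$. Applying it pointwise gives a bounded projection onto the stabilizer, so Theorem 1 applies.

Now suppose that $M$ is not subhomogeneous. There are injective, non-unital $*$-homomorphisms $\theta_n:B(\mathcal K_n)\to M$ with mutually orthogonal supports. Indeed, by the type decomposition [Ta, Chapter V], one of the following holds:

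- $M$ has nonzero summands of type $\mathrm I_k$ for infinitely many finite $k$. Use a different, sufficiently large summand for each $n$.
- $M$ has a nonzero summand that is properly infinite or of type $\mathrm{II}_1$. Repeated halving of projections then supplies the required matrix units.

Fix matrix units $v_{rs}$ of $B(\mathcal K_n)$ and a normal state $\psi_n$ of $M$ with $\psi_n(\theta_n(v_{11}))=1$. Define
$$E_n(z)=\sum_{r,s}\psi_n\big(\theta_n(v_{1r})\,z\,\theta_n(v_{s1})\big)\,v_{rs}.$$
This map is normal, unital and completely positive, hence contractive. It satisfies
$$E_n(\theta_n(x)z)=xE_n(z),\qquad E_n(z\theta_n(x))=E_n(z)x.$$
For $k\ne n$, it annihilates $\theta_k(x)z$ and $z\theta_k(x)$.

Define $\varphi\in M_*$ by
$$\varphi(z)=\sum_nc_n\operatorname{Tr}\big(T_nE_n(z)\big).$$
Its stabilizer is $\mathfrak h=\{a:\varphi(az)=\varphi(za)\text{ for all }z\in M\}$.

The bimodule identities give $E_n\theta_n=\mathrm{id}$ and $\theta_n(\mathfrak c_n)\subset\mathfrak h$. If $a\in\mathfrak h$, taking $z=\theta_n(x)$ gives $\operatorname{Tr}([T_n,E_n(a)]x)=0$ for all $x$. Hence $E_n(a)\in\mathfrak c_n$. So (9) holds for the operator norm.

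If $(M,\mathfrak h)$ had a connection $Q$, Lemma 7(a) with $d=n^{-1/2}(1,\dots,1)$ would give
$$1\le\|Q\|\,(6n^{-1/2}+2/n)$$
for every $n$. This is impossible, and Proposition 6 completes the proof. ∎

## 7. Proof of Theorem 4

**Construction.** Let $n$ range over $16,16^2,16^3,\dots$. Give $\mathbb R^n$ its Euclidean norm and put $\Gamma=\{\pm n^{-1/2}\}^n$. Let
$$V_n=\mathbb R\oplus\mathbb R^n\oplus\ell^1(\Gamma;\mathbb R^n)$$
with the sum norm. For $\gamma\in\Gamma$, define a contraction of $V_n$ by
$$k_\gamma(t,a,w)=(0,\ t\gamma,\ a\mathbf 1_\gamma),$$
where $a\mathbf 1_\gamma$ has entry $a$ at $\gamma$ and is zero elsewhere. Let $\mathfrak k_n$ be the Lie algebra generated by these operators, with the operator norm.

Each linear vector field $v\mapsto k_\gamma v$ annihilates the coordinate $t$ and the polynomial
$$I(t,a,w)=t\sum_\gamma(\gamma\otimes w_\gamma+w_\gamma\otimes\gamma)-a\otimes a.$$
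The same is therefore true for every element of $\mathfrak k_n$.

Give $\mathfrak g_n=\mathfrak k_n\ltimes V_n^*$ the sum norm. Its bracket has norm at most $2$. It is nilpotent of step at most three, because any product of three elements of $\mathfrak k_n$ vanishes.

The $\ell^2$-sum $\mathfrak g$ of the $\mathfrak g_n$ is thus a separable reflexive nilpotent Banach–Lie algebra. So $\mathfrak b=\mathfrak g^*$, the $\ell^2$-sum of the spaces $\mathfrak k_n^*\oplus V_n$, is a Banach Lie–Poisson space. The contractive projection $p_n:\mathfrak b\to V_n$ satisfies
$$p_n(x\cdot\psi)=k\,p_n\psi,\tag{10}$$
where $k$ is the $\mathfrak k_n$-component of $x$.

Let $\varphi\in\mathfrak b$ have $V_n$-component $n^{-1/4}(1,0,0)$ and $\mathfrak k_n^*$-component zero, for each $n$.

**Nonexistence.** Suppose that an integral manifold passes through $\varphi$. Represent it in a chart by a $C^2$ map $f:U\to\mathfrak b$, where $U$ is a ball in a Banach space $E$ and $f(0)=\varphi$. By the closed graph theorem, there is a bounded linear map $\alpha:\mathfrak g\to E$ with $df(0)\alpha x=x\cdot\varphi$. Put
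$$C=\|d^2f(0)\|\,\|\alpha\|^2.$$

Fix $n$ and write $F=n^{1/4}p_nf=(t,a,w)$. By (10), $dF(u)E\subset\mathfrak k_nF(u)$ for all $u$. Hence $t\equiv1$ and $I\circ F\equiv0$.

The vector $k_\gamma\cdot\varphi$ has $V_n$-component $n^{-1/4}(0,\gamma,0)$ and no other nonzero component. Since $df(0)$ is injective and $\Gamma$ spans $\mathbb R^n$, there is a linear map $\rho:\mathbb R^n\to E$ with
$$\rho\gamma=\alpha k_\gamma\quad(\gamma\in\Gamma),\qquad da(0)\rho s=s\quad(s\in\mathbb R^n).$$
The quadratic map $W(s)=d^2w(0)(\rho s,\rho s)$ therefore satisfies
$$\sum_\gamma\|W_\gamma(s)\|\le Cn^{1/4}\qquad(s\in\Gamma).\tag{11}$$

Differentiate $I\circ F=0$ twice at $0$ in the direction $\rho s$, and pair the result with $s\otimes s$. For $s\in\Gamma$, this gives
$$1=\sum_\gamma\langle\gamma,s\rangle P_\gamma(s),\qquad\text{where }P_\gamma(s)=\langle W_\gamma(s),s\rangle.\tag{12}$$

Give $\Gamma$ the uniform probability measure. Each $P_\gamma$ is a polynomial of degree at most three. Bonami's inequality [Bo] states that such a polynomial satisfies $\|P\|_4\le3^{3/2}\|P\|_2$. Combining this with Hölder's inequality $\|P\|_2^2\le\|P\|_1^{2/3}\|P\|_4^{4/3}$ gives $\|P\|_2\le27\|P\|_1$.

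Also $\|\langle\gamma,\cdot\rangle\|_2=n^{-1/2}$. Averaging (12), and using Cauchy–Schwarz and (11), we obtain
$$1\le n^{-1/2}\sum_\gamma\|P_\gamma\|_2\le27n^{-1/2}\,\mathbb E\sum_\gamma|P_\gamma|\le27\,C\,n^{-1/4}.$$
This fails for large $n$. ∎
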